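\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\newtheorem*{assBp}{Assumption B$'$}
\newtheorem*{assC}{Assumption C}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mix}{\alpha^{\mathrm{mix}}}
\newcommand{\toP}{\stackrel{\mathbb{P}}{\longrightarrow}}

\title{A short proof of the limit theory for realized Laplace transforms
of pure-jump semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
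\maketitle

\begin{abstract}
We give a short, self-contained proof of the long-span and fixed-span limit
theorems of Todorov and Tauchen (2012) for the realized Laplace transform of a
pure-jump semimartingale. The discretization error is split into one martingale
and one bias. It\^o's formula gives an exact expression for the bias. A single
inequality for products of jumps then controls both the leverage part of the
bias and the orthogonality needed for stable convergence. All the original rates
are obtained, under somewhat weaker assumptions, and a misprint in the
fixed-span variance is corrected.
\end{abstract}

\section{Introduction}

A standard model for a process that moves only by jumps and drift is
\begin{equation}\label{model}
dX_t=\alpha_t\,dt+\sigma_{t-}\,dZ_t+dY_t .
\end{equation}
Here $Z$ is a L\'evy martingale whose small jumps resemble those of a symmetric
$\beta$-stable process, $Y$ collects less active jumps, and the stochastic scale
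$\sigma$ is unobserved and may depend on $Z$.

Todorov and Tauchen \cite{TT} showed that an average of cosines of rescaled
increments of $X$, which they call the realized Laplace transform, estimates the
Laplace transform of $|\sigma_t|^\beta$. Their main result, Theorem~3 of
\cite{TT}, is a functional central limit theorem for a growing time span, with
explicit rates for the discretization error and a consistent covariance
estimator. Their Theorem~1 is its fixed-span counterpart. We prove both.

The difficulty lies in the bias. Over an interval of length $\Delta_n$, the drift
perturbs a rescaled increment by $\Delta_n^{1-1/\beta}$ and the movement of
$\sigma$ perturbs it by $\Delta_n^{1/2}$. Both contributions must be shown to
cancel to first order, uniformly in the argument of the transform. The proof in
\cite{TT} enlarges the probability space to carry an exactly stable process and
splits each summand into nine terms, most of which are estimated in a
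supplement. Tightness is checked for several of these terms in turn. Stable
convergence takes two more arguments, one for discontinuous and one for
continuous test martingales.

We work on the original space and do not expand the cosine. Instead we apply
It\^o's formula to a process that starts at the quantity to be estimated and ends
at the complex exponential of the increment. This gives the exact identity
\eqref{key}, from which the bias can be read off. The only term that involves the
dependence between $\sigma$ and $Z$ is a covariance between a martingale and a
cosine of the driving noise. Such a covariance comes entirely from common jumps,
and the Cauchy--Schwarz inequality bounds it (Lemma~\ref{lem:cov}). That one
bound gives both long-span rates, the negligibility of leverage over a fixed
span, and the condition for stable convergence. Uniformity of the discretization
error needs one application of Kolmogorov's criterion.

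The ingredients have a history. Running the frozen dynamics backward from the end
of an interval is the usual route to the weak error of an Euler scheme
\cite{TaTu,PT}. Exponential martingales built from a spot characteristic exponent
are classical \cite[Section II.2]{JS}, and that exponent is used for
high-frequency inference in \cite{Bull}; see \cite{CT} for higher-order
expansions of conditional characteristic functions. From \cite{TT} we keep the
use of near-symmetry to cancel first-order terms, the separation of sampling
error from discretization error, and the treatment of the former by mixing
inequalities. The covariance estimator is of the type studied in \cite{And}.

Finally, the statistic was introduced for jump-diffusions in \cite{TTe}, and
related statistics are studied in \cite{JT,To,WLX}. Stein's method gives another
route to stable limits for functionals of L\'evy processes \cite{AJP}, and
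\cite{CLXY} proves uniform consistency for more general functionals of the scale.
We know of no later work that reproves the two theorems considered here.

Section~\ref{sec:set} lists the assumptions and Section~\ref{sec:lim} states the
theorems. Section~\ref{sec:con} concludes, and Section~\ref{sec:pf} contains the
proofs, which use no result of \cite{TT}.

\section{Setting and assumptions}\label{sec:set}

We work on a space $(\Omega,\F,(\F_t)_{t\ge0},\mathbb P)$ satisfying the usual
conditions. In \eqref{model}, the processes $\alpha,\sigma,Y$ are adapted and
c\`adl\`ag, and $Z$ is an $(\F_t)$-L\'evy martingale with no Gaussian part. The
jump of $Z$ at time $t$ is $\Delta Z_t$, and similarly for other processes. Fix
$0<\beta'<1<\beta<2$ and put
$A=\beta(\beta-1)/\{4\Gamma(2-\beta)|\cos(\beta\pi/2)|\}$. With this value,
\[
\int_\R(1-\cos zx)\,A|x|^{-1-\beta}\,dx=|z|^\beta/2 .
\]

\begin{assA}
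$Z$ has a L\'evy density $\nu(x)=A|x|^{-1-\beta}+\nu'(x)$ with
$\int_{|x|>1}|x|\nu(x)\,dx<\infty$. For some $x_0>0$,
$|\nu'(x)|\le C|x|^{-1-\beta'}$ when $|x|\le x_0$. Moreover
$\E|Y_t-Y_s|^{\beta'}\le C|t-s|\,\bigl|\log|t-s|\bigr|$ when $0<|t-s|\le1/2$.
\end{assA}

\begin{assB}
$\sigma_t=\sigma_0+\int_0^t\tilde\alpha_s\,ds+N_t$, where $N$ is a martingale
with $N_0=0$, and for all $s,t$,
\[
\E(\alpha_t^2+\sigma_t^2+\tilde\alpha_t^2)\le C,\qquad
\E(|\alpha_t-\alpha_s|^2+|N_t-N_s|^2)\le C|t-s| .
\]
\end{assB}

A sharper rate holds when $\sigma$ responds linearly to the jumps of $Z$.

\begin{assBp}
Assumption B holds, and there is a predictable process $\tilde\sigma'$ such that
$\Delta\sigma_t=\tilde\sigma'_t\,\Delta Z_t$ at every jump time of $Z$, with
$\E|\tilde\sigma'_t|^2\le C$ and
$\E|\tilde\sigma'_t-\tilde\sigma'_s|^2\le C|t-s|$.
\end{assBp}

\begin{remark}
These conditions follow from the assumptions with the same names in \cite{TT}.
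There $N$ is the sum of a Brownian integral and an integral against a compensated
Poisson measure $\underline\mu$, so the bound on $N$ is the It\^o isometry. In the
primed version, $N$ also contains $\int\tilde\sigma'\,dZ$, with $Z$
square-integrable and independent of $\underline\mu$. Hence $Z$ and
$\underline\mu$ a.s.\ have no common jump times. For that version \cite{TT}
require the ``corresponding'' form of their moment and increment bounds on the
coefficients, which we read as covering the added coefficient $\tilde\sigma'$. We
need neither their continuity conditions on the other coefficients of $N$ nor
their restriction on the jump activity of $\sigma$.
\end{remark}

The last assumption is used only for long spans.

\begin{assC}
$\sigma$ is stationary, and its strong mixing coefficients satisfy
$\mix_t=O(t^{-3-\iota})$ as $t\to\infty$, for some $\iota>0$.
\end{assC}

\section{Limit theory for the realized Laplace transform}\label{sec:lim}

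The process $X$ is observed on $[0,T]$ at multiples of $\Delta_n\le1/2$. With
$\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$, the realized Laplace transform is
\[
V_T(u)=\Delta_n\sum_{i=1}^{[T/\Delta_n]}
\cos\bigl((2u)^{1/\beta}\Delta_n^{-1/\beta}\Delta_i^nX\bigr),\qquad u\ge0 .
\]
The two rates that occur are
\[
\eps_n=|\log\Delta_n|\Delta_n^{1-\beta'/\beta}\vee\Delta_n^{2-2/\beta},\qquad
\rho_n=\eps_n\vee\Delta_n^{1/2}.
\]

\subsection{Fixed-span asymptotics}

Put $F_\beta(x)=\frac12(e^{-2^{\beta-1}x^\beta}-2e^{-x^\beta}+1)$. The following
is Theorem~1 of \cite{TT}.

\begin{theorem}\label{thm:fixed}
Let Assumptions A and B hold with $\beta'<\beta/2$. Fix $T,u>0$ and let
$\Delta_n\to0$.

\textup{(a)} If $\beta>4/3$, then, stably in law,
\[
\frac1{\sqrt{\Delta_n}}\Bigl(V_T(u)-\int_0^Te^{-u|\sigma_s|^\beta}ds\Bigr)
\longrightarrow
\Bigl(\int_0^TF_\beta\bigl((2u)^{1/\beta}|\sigma_s|\bigr)\,ds\Bigr)^{1/2}\mathcal E,
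\]
where $\mathcal E$ is standard normal, defined on an extension of the space and
independent of $\F$. The conditional variance is consistently estimated by
$\frac12\{V_T(2^\beta u)-2V_T(2u)+T\}$.

\textup{(b)} If $\beta\le4/3$, then
$V_T(u)-\int_0^Te^{-u|\sigma_s|^\beta}ds=O_p(\Delta_n^{2-2/\beta})$.
\end{theorem}

\begin{remark}
In \cite{TT} the variance and its estimator are printed with $u$ in place of
$2u$, and the estimator has $1$ in place of $T$. The form above is forced by the
case $X=\sigma Z$ with $\sigma$ constant and $Z$ stable. The cosines are then
i.i.d.\ with variance
$\frac12(1+e^{-2^\beta u|\sigma|^\beta})-e^{-2u|\sigma|^\beta}
=F_\beta((2u)^{1/\beta}|\sigma|)$.
\end{remark}

\subsection{Long span asymptotics}

Let $\LL(u)=\E e^{-u|\sigma_0|^\beta}$ and $\widehat\LL(u)=V_T(u)/T$, and put
\[
\Sigma(u,v)=\int_0^\infty\Bigl\{
\Cov\bigl(e^{-u|\sigma_t|^\beta},e^{-v|\sigma_0|^\beta}\bigr)
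+\Cov\bigl(e^{-v|\sigma_t|^\beta},e^{-u|\sigma_0|^\beta}\bigr)\Bigr\}\,dt .
\]
For integers $t\ge1$ and $k\ge0$, let $\widehat Z_t(u)=V_t(u)-V_{t-1}(u)$ and
\[
\widehat C_k(u,v)=\frac1T\sum_{k<t\le T}
\bigl(\widehat Z_t(u)-\widehat\LL(u)\bigr)
\bigl(\widehat Z_{t-k}(v)-\widehat\LL(v)\bigr).
\]
The following is Theorem~3 of \cite{TT}.

\begin{theorem}\label{thm:long}
Let Assumptions A, B and C hold, and let $T\to\infty$ and $\Delta_n\to0$.

\textup{(a)} We have $\sqrt T(\widehat\LL-\LL)=Y_T^{(1)}+Y_T^{(2)}$. The process
$Y_T^{(1)}$ converges in law in $\mathcal C(\R_+)$, for the local uniform
topology, to a centered Gaussian process with covariance $\Sigma$. For every
$\bar u<\infty$,
\[
\sup_{u\le\bar u}|Y_T^{(2)}(u)|=O_p\bigl(\sqrt T\rho_n\vee\sqrt{\Delta_n}\bigr).
\]
Under Assumption B$'$ this holds with $\eps_n$ in place of $\rho_n$.

\textup{(b)} For every integer $k\ge1$ and all $u,v>0$,
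\begin{equation}\label{joint}
\widehat Z_1(u)\widehat Z_k(v)\toP
\int_0^1\!\int_{k-1}^ke^{-u|\sigma_t|^\beta}e^{-v|\sigma_s|^\beta}\,ds\,dt .
\end{equation}
Let $L_T\to\infty$ be integers with $L_T/\sqrt T\to0$ and $L_T\rho_n\to0$, and
let $\omega$ be the Bartlett or the Parzen kernel. Then
\begin{equation}\label{hac}
\widehat C_0(u,v)+\sum_{k=1}^{L_T}\omega(k,L_T)
\bigl(\widehat C_k(u,v)+\widehat C_k(v,u)\bigr)\toP\Sigma(u,v).
\end{equation}
\end{theorem}

The condition $L_T\to\infty$ is implicit in \cite{TT}; with a bounded bandwidth
the estimator would omit all distant autocovariances.

\section{Conclusion}\label{sec:con}

Both theorems follow from one nonasymptotic bound on the discretization error,
Proposition~\ref{prop:main} below. The driving process enters that bound through
its characteristic exponent, and its dependence with the scale enters through
their common jumps. We have not revisited the further results of \cite{TT} on
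differenced increments, estimated activity and parametric fitting.

\section{Proofs}\label{sec:pf}

Write $h=\Delta_n$, $t_i=ih$, $I_i=(t_{i-1},t_i]$, $m=[T/h]$ and
$\E_{i-1}=\E(\,\cdot\mid\F_{t_{i-1}})$. Fix $\bar u<\infty$. For
$u\in[0,\bar u]$ put
\[
\theta=(2u)^{1/\beta},\quad \lambda=\theta h^{-1/\beta},\quad
z_i=\lambda\sigma_{t_{i-1}},\quad \delta=h^{1-1/\beta},\quad
g(x)=e^{-|x|^\beta/2},
\]
and let $\bar\theta,\bar\lambda$ be the values at $\bar u$. Thus
$e^{-u|x|^\beta}=g(\theta x)$, $h\lambda=\theta\delta$ and $h\lambda^\beta=2u$.
The derivative $g'$ is bounded and $(\beta-1)$-H\"older. Since
$\beta/2+2/\beta\ge2$,
\[
h\le h^{\beta/2}\le\delta^2\le\eps_n .
\]
Assumption B gives $\E|\sigma_t-\sigma_s|^2\le C|t-s|$ for $|t-s|\le1$. Constants
$C$ may depend on $\bar u$ and on the constants in the assumptions, but not on
$u,i,h,T$. We write $R\lesssim\eps$ if, for each $u$, $|R|\le K$ a.s., where $K$
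does not depend on $u$ and $\E K\le C\eps$. If $R$ depends on a time $s$, then $K$
may too, but $C$ may not.

Besides It\^o calculus, we use three textbook facts.

\begin{itemize}
\item[(K)] \emph{Kolmogorov's criterion} \cite[Theorem I.2.1 and its proof]{RY}.
Let $G$ be a continuous process on $[0,\bar\theta]$ with $G(0)=0$ and
$\E|G(\theta)-G(\theta')|^2\le\eps|\theta-\theta'|^p$, where $p>1$. For
$0<\gamma<(p-1)/2$, the $\gamma$-H\"older norm of $G$ has second moment at most
$C\eps$, with $C=C(p,\gamma,\bar\theta)$.

\item[(M)] \emph{Mixing} \cite{Dav}, \cite[Theorem 18.5.4]{IL}. If $U,U'$ are
measurable for two $\sigma$-fields with strong mixing coefficient $a$, then
$|\Cov(U,U')|\le Ca^{1-2/p}\|U\|_p\|U'\|_p$ for $2<p\le\infty$. A bounded centered
stationary sequence with summable mixing coefficients obeys the central limit
theorem, with variance the sum of its autocovariances.

\item[(J)] \emph{Jacod's stable limit theorem} \cite[Theorem IX.7.28]{JS}. Let
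$\zeta_i=\zeta_i^n$ be $\F_{t_i}$-measurable, with $\E_{i-1}\zeta_i=0$ and
$|\zeta_i|\le C\sqrt h$. Suppose that for every $t$ and every bounded martingale
$N'$,
\[
\sum_{t_i\le t}\E_{i-1}\zeta_i^2\toP\int_0^tv_s\,ds,\qquad
\sum_{t_i\le t}\E_{i-1}(\zeta_i\Delta_i^nN')\toP0 .
\]
Then $\sum_{t_i\le T}\zeta_i\to(\int_0^Tv_s\,ds)^{1/2}\mathcal E$ stably in law.
\end{itemize}

\subsection{Preliminary results}

Assumptions A and B are in force. Let $S$ be the compensated sum of the jumps of
$Z$ of size at most $x_0$. It has L\'evy density $\bar\nu=\nu1_{[-x_0,x_0]}$, and
we denote its compensated jump measure by $\tilde\mu$. With
$b_0=\int_{|x|>x_0}x\nu(x)\,dx$, put
\[
X'_t=\int_0^t(\alpha_s-b_0\sigma_s)\,ds+\int_0^t\sigma_{s-}\,dS_s .
\]
We have $\Delta_i^nX=\Delta_i^nX'+\Delta_i^nY$ unless $Z$ has a larger jump in
$I_i$, an event of probability at most $Ch$. Since
$|\cos(x+y)-\cos x|\le2|y|^{\beta'}$,
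\begin{equation}\label{remove}
\E\sup_{u\le\bar u}|\cos\lambda\Delta_i^nX-\cos\lambda\Delta_i^nX'|
\le Ch+2\bar\lambda^{\beta'}\E|\Delta_i^nY|^{\beta'}\le C\eps_n .
\end{equation}

Next, $\E e^{\ii zS_s}=e^{-s\psi(z)}$ with
$\psi(z)=\int(1-e^{\ii zx}+\ii zx)\bar\nu(x)\,dx$. As
$\bar\nu(x)\le C|x|^{-1-\beta}$, a change of variable gives
\begin{equation}\label{scale}
|\psi(z)|+\int(|zx|\wedge2)^2\bar\nu(x)\,dx\le C|z|^\beta .
\end{equation}
The difference $\nu_0(x)=\bar\nu(x)-A|x|^{-1-\beta}$ satisfies
$|\nu_0(x)|\le C|x|^{-1-\beta'}$ for all $x$, and
$\int|x\nu_0(x)|\,dx<\infty$. With $b_1=\int x\nu_0(x)\,dx$ and
$\psi_0(z)=\int(1-e^{\ii zx})\nu_0(x)\,dx$, we therefore have
\begin{equation}\label{symbol}
\psi(z)=|z|^\beta/2+\ii b_1z+\psi_0(z),\qquad
|\psi_0(z)|\le C|z|^{\beta'},\qquad |\psi_0'(z)|\le C .
\end{equation}

Let $\Xi_s=\int_{t_{i-1}}^s(a_r\,dr+H_r\,dS_r)$ for $s\in I_i$, where $H$ is
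predictable and $a,H$ have bounded second moments. It\^o's formula reads
\begin{equation}\label{ito}
de^{\ii\Xi_s}=e^{\ii\Xi_s}\{\ii a_s-\psi(H_s)\}\,ds
+\int e^{\ii\Xi_{s-}}(e^{\ii H_sx}-1)\,\tilde\mu(ds,dx),
\end{equation}
and by \eqref{scale} the last term defines a square-integrable martingale. When
$a=0$ this gives $\E_{i-1}(1-\cos\Xi_s)\le C\,\E_{i-1}\int_{I_i}|H_r|^\beta dr$.
Since $|e^{\ii(x+y)}-1|^2\le2x^2+4(1-\cos y)$, in general
\begin{equation}\label{L2}
\E_{i-1}|e^{\ii\Xi_s}-1|^2\le
C\,\E_{i-1}\Bigl\{\Bigl(\int_{I_i}|a_r|\,dr\Bigr)^2+\int_{I_i}|H_r|^\beta dr\Bigr\}.
\end{equation}
Take $a_r=\lambda(\alpha_r-b_0\sigma_r)$ and
$H_r=\lambda(\sigma_{r-}-\sigma_{t_{i-1}})$. The two terms on the right are
$\lesssim\delta^2$ and $\lesssim h^{\beta/2}$. So the error from freezing the
coefficients satisfies
\begin{equation}\label{freeze}
\E_{i-1}D_s^2\lesssim\delta^2,\qquad\text{where }
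D_s=\bigl|e^{\ii\lambda(X'_s-X'_{t_{i-1}})}-e^{\ii z_i(S_s-S_{t_{i-1}})}\bigr| .
\end{equation}

The first lemma says that $S$ is nearly symmetric.

\begin{lemma}\label{lem:sym}
For $0\le s\le1$ and $z\in\R$, we have $|\E(S_s\cos zS_s)|\le Cs$ and
$|\E\sin zS_s|\le Cs|z|$.
\end{lemma}

\begin{proof}
Write $\psi=p+\ii q$, so that $p\ge0$. By \eqref{symbol}, $|q'|\le C$,
$|q|\le C|z|$ and $|zp'|\le C(1+|z|^\beta)\le C(1+p)$. The function
$\E\sin zS_s=-e^{-sp}\sin sq$ vanishes at $z=0$. Its derivative in $z$ is
$\E(S_s\cos zS_s)$, and is bounded in absolute value by
\[
s|q'|+s^2|p'q|e^{-sp}\le Cs+Cs(s+sp)e^{-sp}\le Cs.\qedhere
\]
\end{proof}

The second lemma deals with dependence on $S$. For an optional process $\xi$ put
\[
Q_n(\xi)=\sqrt h\;\E\sum_{r\le t_m}|\xi_r|\kappa_r,\qquad\text{where }
\kappa_r=|\bar\lambda\sigma_{t_{i-1}}\Delta S_r|\wedge2\ \text{ for }r\in I_i .
\]

\begin{lemma}\label{lem:cov}
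\textup{(a)} For a square-integrable martingale $N'$ on $[t_{i-1},t_i]$ and
$s\in I_i$,
\[
\bigl|\E_{i-1}\bigl[(N'_s-N'_{t_{i-1}})\cos z_i(S_s-S_{t_{i-1}})\bigr]\bigr|
\le\E_{i-1}\sum_{r\in I_i}|\Delta N'_r|\kappa_r .
\]
\textup{(b)} We have $Q_n(\xi)^2\le CT\,\E\sum_{r\le t_m}\xi_r^2$. If $T$ and
$\xi$ are fixed and $\E\sum_{r\le T}\xi_r^2<\infty$, then $Q_n(\xi)\to0$.
\end{lemma}

\begin{proof}
(a) For $t_{i-1}\le r\le s$ let
$U_r=\exp\{\ii z_i(S_r-S_{t_{i-1}})-(s-r)\psi(z_i)\}$. By \eqref{ito}, $U$ is a
purely discontinuous martingale, with $|U_r|\le1$ and $|\Delta U_r|\le\kappa_r$.
Hence
\[
\E_{i-1}[(N'_s-N'_{t_{i-1}})U_s]=\E_{i-1}\sum_{t_{i-1}<r\le s}\Delta N'_r\,\Delta U_r .
\]
Take real parts.

(b) By \eqref{scale},
$\E\sum_{r\in I_i}\kappa_r^2\le Ch\bar\lambda^\beta\E|\sigma_{t_{i-1}}|^\beta\le C$.
There are at most $T/h$ intervals, so the Cauchy--Schwarz inequality gives the
first claim. Apply it to $\xi1_{\{|\xi|\le\eps\}}$, and use $\kappa_r\le2$ for the
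rest of $\xi$:
\[
Q_n(\xi)\le C\Bigl(T\,\E\sum_{r\le T}\xi_r^21_{\{|\xi_r|\le\eps\}}\Bigr)^{1/2}
+\frac{2\sqrt h}{\eps}\,\E\sum_{r\le T}\xi_r^2 .
\]
Let $h\to0$ and then $\eps\to0$.
\end{proof}

We now bound the conditional mean of the error on one interval,
\[
\eta_i(\theta)=\cos\lambda\Delta_i^nX'-\frac1h\int_{I_i}g(\theta\sigma_s)\,ds .
\]
This is a bounded random element of $\mathcal C[0,\bar\theta]$, and we take
$\E_{i-1}\eta_i$ in that space. In particular it is continuous in $\theta$, so an
a.s.\ bound that holds for each $u$ also holds for the supremum.

\begin{lemma}\label{lem:bias}
If $c_i$ is $\F_{t_{i-1}}$-measurable and $\E c_i^2\le C$, then
\[
\E\sup_{u\le\bar u}|\E_{i-1}\eta_i|\le
C\eps_n+C\,\E\sum_{r\in I_i}|\Delta N_r-c_i\Delta S_r|\kappa_r .
\]
\end{lemma}

\begin{proof}
Shift time so that the interval is $(0,h]$ and $X',S,N$ start from $0$. Write
$z=z_i$ and $c=c_i$. A first-order expansion of $g$, in which the term with $N_s$
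has conditional mean zero, gives
\[
|\E_0g(\theta\sigma_s)-g(\theta\sigma_0)|
\le C\,\E_0\Bigl(\int_0^h|\tilde\alpha_r|\,dr+|\sigma_s-\sigma_0|^\beta\Bigr)
\lesssim\delta^2 .
\]
It remains to compare $\E_0\cos\lambda X'_h$ with $g(\theta\sigma_0)$.

Put $w_s=\exp\{-u|\sigma_0|^\beta(1-s/h)\}$ and
$\bar\alpha_s=\alpha_s-(b_0+b_1)\sigma_s$. The process $w_se^{\ii\lambda X'_s}$
equals $g(\theta\sigma_0)$ at time $0$ and $e^{\ii\lambda X'_h}$ at time $h$. By
\eqref{ito} and \eqref{symbol},
\begin{equation}\label{key}
\E_0e^{\ii\lambda X'_h}-g(\theta\sigma_0)
=\frac1h\int_0^hw_s\,\E_0\Bigl[e^{\ii\lambda X'_s}
\bigl\{\ii\theta\delta\bar\alpha_s-u(|\sigma_s|^\beta-|\sigma_0|^\beta)
-h\psi_0(\lambda\sigma_s)\bigr\}\Bigr]ds .
\end{equation}
Here $0<w_s\le1$ and $h\psi_0(\lambda\sigma_s)\lesssim h^{1-\beta'/\beta}$. Also,
$|\sigma_s|^\beta-|\sigma_0|^\beta$ differs from
$\beta\operatorname{sgn}(\sigma_0)|\sigma_0|^{\beta-1}(\sigma_s-\sigma_0)$ by at
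most $C|\sigma_s-\sigma_0|^\beta\lesssim\delta^2$. Since $y^{1-1/\beta}e^{-y}$ is
bounded for $y\ge0$,
\[
u|\sigma_0|^{\beta-1}w_s\le C(1-s/h)^{1/\beta-1}.
\]
The right side is nonrandom, and its average over $(0,h)$ is a constant. Taking
real parts in \eqref{key}, it therefore suffices to bound, for each $s$,
\[
\delta\,\E_0[\bar\alpha_s\sin\lambda X'_s]\qquad\text{and}\qquad
\E_0[(\sigma_s-\sigma_0)\cos\lambda X'_s].
\]
Replacing $\lambda X'_s$ by $zS_s$ changes these two quantities by at most
\[
\E_0[(\delta|\bar\alpha_s|+|\sigma_s-\sigma_0|)D_s]
\le\E_0[\delta^2\bar\alpha_s^2+|\sigma_s-\sigma_0|^2+D_s^2]\lesssim\delta^2,
\]
by \eqref{freeze}. The process $S$ is independent of $\F_0$, so
Lemma~\ref{lem:sym} applies conditionally. For the first quantity it gives
\[
\delta\,|\E_0[\bar\alpha_s\sin zS_s]|
\le\delta\,\E_0|\bar\alpha_s-\bar\alpha_0|+C\delta^2|\bar\alpha_0\sigma_0|
\lesssim\delta\sqrt h+\delta^2\le2\delta^2 .
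\]
For the second, write
$\sigma_s-\sigma_0=\int_0^s\tilde\alpha_r\,dr+cS_s+(N_s-cS_s)$.
Lemmas~\ref{lem:sym} and~\ref{lem:cov}(a) give
\[
|\E_0[(\sigma_s-\sigma_0)\cos zS_s]|\le
\E_0\int_0^h|\tilde\alpha_r|\,dr+Ch|c|
+\E_0\sum_{r\le h}|\Delta N_r-c\Delta S_r|\kappa_r .
\]
The right side does not depend on $u$, and its first two terms are $\lesssim h$.
\end{proof}

Summing over the intervals gives the estimate behind both theorems.

\begin{proposition}\label{prop:main}
Let $M_T=h\sum_{i\le m}(\eta_i-\E_{i-1}\eta_i)$, and define $R_T$ by
\[
V_T(u)-\int_0^Te^{-u|\sigma_s|^\beta}ds=M_T(\theta)+R_T(\theta).
\]
Then $\E\sup_{u\le\bar u}M_T^2\le CTh$, and
\[
\E\sup_{u\le\bar u}|R_T|\le
\begin{cases}
h+CT\rho_n&\text{in general},\\
h+CT\eps_n&\text{under Assumption B$'$},\\
CT\eps_n+o(\sqrt h)&\text{if $T$ is fixed and $h\to0$}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Apply \eqref{L2} to $\Xi_s=(\theta-\theta')h^{-1/\beta}(X'_s-X'_{t_{i-1}})$. As
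$g$ is Lipschitz, this gives
$\E|\eta_i(\theta)-\eta_i(\theta')|^2\le C|\theta-\theta'|^\beta$. Martingale
differences are orthogonal, so
$\E|M_T(\theta)-M_T(\theta')|^2\le CTh|\theta-\theta'|^\beta$. Since $M_T(0)=0$
and $\beta>1$, (K) gives the bound on $M_T$.

The incomplete interval $(t_m,T]$ contributes at most $h$ to $R_T$. By
\eqref{remove} and Lemma~\ref{lem:bias},
\[
\E\sup_{u\le\bar u}|R_T|\le h+CT\eps_n+C\sqrt h\,Q_n(\xi),\qquad
\xi_r=(\Delta N_r-c_i\Delta S_r)1_{\{\Delta S_r\ne0\}}\ \text{ on }I_i .
\]
With $c_i=0$ we have $\E\sum_{r\le T}\xi_r^2\le\E N_T^2\le CT$, and the two parts
of Lemma~\ref{lem:cov}(b) give the first and third bounds. Under Assumption B$'$
take $c_i=\tilde\sigma'_{t_{i-1}}$. Then
$\xi_r=(\tilde\sigma'_r-\tilde\sigma'_{t_{i-1}})\Delta S_r$, so
\[
\E\sum_{r\le t_m}\xi_r^2=\int x^2\bar\nu(x)\,dx\;
\sum_{i\le m}\int_{I_i}\E|\tilde\sigma'_r-\tilde\sigma'_{t_{i-1}}|^2\,dr\le CTh .
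\]
Hence $\sqrt h\,Q_n(\xi)\le CTh\le CT\eps_n$, which is the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

Since $\beta'<\beta/2$, we have $|\log h|h^{1-\beta'/\beta}=o(\sqrt h)$. If
$\beta\le4/3$, then $\rho_n=O(\delta^2)$ and Proposition~\ref{prop:main} gives
part (b). The proposition also shows that the variance estimator in part (a) is
consistent.

If $\beta>4/3$, then $\eps_n=o(\sqrt h)$ and so $R_T=o_p(\sqrt h)$. By
\eqref{freeze}, $\eta_i$ is within $C\delta$ of
$\cos z_i\Delta_i^nS-g(\theta\sigma_{t_{i-1}})$ in $L^2$. By orthogonality of
martingale differences,
\[
\E\Bigl(\frac{M_T}{\sqrt h}-\sum_{i\le m}\zeta_i\Bigr)^2\le CT\delta^2\to0,
\qquad
\zeta_i=\sqrt h\,\bigl(\cos z_i\Delta_i^nS-\E_{i-1}\cos z_i\Delta_i^nS\bigr).
\]
We check the two conditions of (J). The paths of $\sigma$ are locally bounded, so
\eqref{symbol} gives, for $j=1,2$, pathwise and uniformly over $t_i\le t$,
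\[
\E_{i-1}\cos(jz_i\Delta_i^nS)=\operatorname{Re}e^{-h\psi(jz_i)}
=e^{-j^\beta u|\sigma_{t_{i-1}}|^\beta}+o(1).
\]
From $\cos^2x=(1+\cos2x)/2$ and convergence of Riemann sums,
$\sum_{t_i\le t}\E_{i-1}\zeta_i^2\to\int_0^tF_\beta(\theta|\sigma_s|)\,ds$. For a
bounded martingale $N'$, Lemma~\ref{lem:cov} with horizon $t$ gives
\[
\E\sum_{t_i\le t}|\E_{i-1}(\zeta_i\Delta_i^nN')|\le Q_n(\Delta N')\to0 .
\]
Part (a) follows. \qed

\subsection{Proof of Theorem \ref{thm:long}}

\emph{Part} (a). Put
\[
Y_T^{(1)}(u)=\frac1{\sqrt T}\int_0^T\bigl(e^{-u|\sigma_s|^\beta}-\LL(u)\bigr)ds,
\qquad Y_T^{(2)}=\frac{M_T+R_T}{\sqrt T}.
\]
Both bounds on $Y_T^{(2)}$ are contained in Proposition~\ref{prop:main}.

For integers $t\ge1$ let
$\chi_t(u)=\int_{t-1}^t(e^{-u|\sigma_s|^\beta}-\LL(u))\,ds$. This sequence is
bounded, centered and stationary. Its mixing coefficients are at most $\phi_j$,
where $\phi_0=1$ and $\phi_j=\mix_{j-1}$ for $j\ge1$. The $\phi_j$ are
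nonincreasing and summable. Let $\gamma_k(u,v)=\E[\chi_t(u)\chi_{t-k}(v)]$. By
(M) and Fubini's theorem,
\begin{equation}\label{gamma}
|\gamma_k(u,v)|\le C\phi_k,\qquad
\gamma_0(u,v)+\sum_{k\ge1}\{\gamma_k(u,v)+\gamma_k(v,u)\}=\Sigma(u,v).
\end{equation}
The central limit theorem in (M), applied to linear combinations of the
$\chi_t(u)$, gives finite-dimensional convergence of $Y_T^{(1)}$. A fractional
part of $T$ contributes at most $T^{-1/2}$.

For tightness, let $u,u'\le\bar u$ correspond to $\theta,\theta'$, and put
$d_s=g(\theta\sigma_s)-g(\theta'\sigma_s)$. Then
$\E|d_s|^3\le\E d_s^2\le C|\theta-\theta'|^2$. By (M) with $p=3$ and Assumption C,
\begin{equation}\label{tight}
\E|Y_T^{(1)}(u)-Y_T^{(1)}(u')|^2
\le C|\theta-\theta'|^{4/3}\int_0^\infty(\mix_s)^{1/3}ds
\le C|\theta-\theta'|^{4/3}.
\end{equation}
As $Y_T^{(1)}(0)=0$, tightness follows from (K) and the Arzel\`a--Ascoli theorem.

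\medskip\noindent
\emph{Part} (b). Assumptions A and B are preserved by shifts of time, with the
same constants. Starting the clock at the last grid point not exceeding $t-1$,
Proposition~\ref{prop:main} gives
\[
\E\Bigl|\widehat Z_t(u)-\int_{t-1}^te^{-u|\sigma_s|^\beta}ds\Bigr|\le C\rho_n
\qquad\text{for all }t\ge1 .
\]
This proves \eqref{joint}. The proposition and \eqref{tight} with $u'=0$ also give
$\E|\widehat\LL(u)-\LL(u)|\le C(\rho_n+T^{-1/2})$.

Fix $0\le k\le L_T$, and put $P_t=\chi_t(u)\chi_{t-k}(v)$ and
$C_k=T^{-1}\sum_{k<t\le T}P_t$. All factors in $\widehat C_k$ and $C_k$ are
bounded, so
\[
\E|\widehat C_k(u,v)-C_k|\le C(\rho_n+T^{-1/2}).
\]
Also $|\E C_k-\gamma_k(u,v)|\le C(k+1)\phi_k/T\le C/T$.

To bound the variance of $C_k$, consider $\Cov(P_t,P_{t+j})$. If $j>k$, the
indices in the two products are at least $j-k$ apart, so (M) bounds it by
$C\phi_{j-k}$. If $0\le j\le k$, the centered factor $\chi_{t-k}(v)$ precedes the
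other three by at least $j$. Then $|\E P_tP_{t+j}|\le C\phi_j$, while
$(\E P_t)^2\le C\phi_k\le C\phi_j$. Summing over $j$ gives
$\operatorname{Var}C_k\le C/T$, with $C$ independent of $k$. Altogether,
\[
\E|\widehat C_k(u,v)-\gamma_k(u,v)|\le C(\rho_n+T^{-1/2}),\qquad 0\le k\le L_T .
\]
Since $|\omega|\le1$, replacing each $\widehat C_k$ by $\gamma_k$ in \eqref{hac}
costs at most $CL_T(\rho_n+T^{-1/2})\to0$ in $L^1$. Finally
$\omega(k,L_T)\to1$ for each $k$, so the resulting sum converges to $\Sigma(u,v)$
by \eqref{gamma} and dominated convergence. \qed

\begin{thebibliography}{99}

\bibitem{AJP} Amorino, C., Jaramillo, A. and Podolskij, M. (2023). Quantitative
and stable limits of high-frequency statistics of L\'evy processes: a Stein's
method approach. arXiv:2302.05885.

\bibitem{And} Andrews, D. W. K. (1991). Heteroskedasticity and autocorrelation
consistent covariance matrix estimation. \emph{Econometrica} \textbf{59} 817--858.

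\bibitem{Bull} Bull, A. D. (2014). Estimating time-changes in noisy L\'evy models.
\emph{Ann. Statist.} \textbf{42} 2026--2057.

\bibitem{CLXY} Chen, D., Li, J., Xie, T. and Yan, C. (2026). Glivenko--Cantelli
theorems for integrated volatility functionals in pure-jump semimartingales with
an application to cryptocurrency markets. arXiv:2609.07301.

\bibitem{CT} Chong, C. H. and Todorov, V. (2022). Short-time expansion of
characteristic functions in a rough volatility setting with applications.
arXiv:2208.00830.

\bibitem{Dav} Davydov, Yu. A. (1968). Convergence of distributions generated by
stationary stochastic processes. \emph{Theory Probab. Appl.} \textbf{13} 691--696.

\bibitem{IL} Ibragimov, I. A. and Linnik, Yu. V. (1971). \emph{Independent and
Stationary Sequences of Random Variables}. Wolters-Noordhoff, Groningen.

\bibitem{JS} Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for
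Stochastic Processes}, 2nd ed. Springer, Berlin.

\bibitem{JT} Jacod, J. and Todorov, V. (2014). Efficient estimation of integrated
volatility in presence of infinite variation jumps. \emph{Ann. Statist.}
\textbf{42} 1029--1069.

\bibitem{PT} Protter, P. and Talay, D. (1997). The Euler scheme for L\'evy driven
stochastic differential equations. \emph{Ann. Probab.} \textbf{25} 393--423.

\bibitem{RY} Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and
Brownian Motion}, 3rd ed. Springer, Berlin.

\bibitem{TaTu} Talay, D. and Tubaro, L. (1990). Expansion of the global error for
numerical schemes solving stochastic differential equations. \emph{Stochastic
Anal. Appl.} \textbf{8} 483--509.

\bibitem{To} Todorov, V. (2015). Jump activity estimation for pure-jump
semimartingales via self-normalized statistics. \emph{Ann. Statist.} \textbf{43}
1831--1864.

\bibitem{TTe} Todorov, V. and Tauchen, G. (2012). The realized Laplace transform
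of volatility. \emph{Econometrica} \textbf{80} 1105--1127.

\bibitem{TT} Todorov, V. and Tauchen, G. (2012). Realized Laplace transforms for
pure-jump semimartingales. \emph{Ann. Statist.} \textbf{40} 1233--1262.
arXiv:1207.5615.

\bibitem{WLX} Wang, L., Liu, Z. and Xia, X. (2019). Realized Laplace transforms
for pure jump semimartingales with presence of microstructure noise. \emph{Soft
Computing}. doi:10.1007/s00500-018-3237-3.

\end{thebibliography}
\end{document}
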